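\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\title{Where the independence polynomials of linear hypergraphs vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $k\geq 3$, we locate the zeros of the independence polynomials of $k$-uniform linear hypergraphs of large maximum degree $\Delta$, in all but finitely many directions $\theta$ from the origin. Let $j$ be the least positive integer with $\cos j\theta<0$. If $j\leq k-2$, the zeros in direction $\theta$ begin at modulus
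\[
(1+o(1))\left(\frac{(k-j)\log\Delta}{j\,\abs{\cos j\theta}\,\Delta}\right)^{1/j}.
\]
Otherwise they begin at modulus of order $\Delta^{-1/(k-1)}$, the radius conjectured by Galvin, McKinley, Perkins, Sarantis and Tetali.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a hypergraph. We call $G$ \textbf{$k$-uniform} if all its edges have $k$ vertices, and \textbf{linear} if no two vertices lie in more than one common edge. We write $\cG_{k,\Delta}$ for the class of $k$-uniform linear hypergraphs in which no vertex lies in more than $\Delta$ edges. A subset of $V$ is \textbf{independent} if it includes no edge, and the \textbf{independence polynomial} is
\[
Z_G(\lambda)=\sum_{I\text{ independent}}\lambda^{\abs I}.
\]
Its zeros govern the convergence of the cluster expansion and the reach of deterministic counting algorithms \cite{Bar,GMPST}.

For graphs, Shearer \cite{Sh} found the largest zero-free disk. Its radius is $(1+o(1))/(\ee\Delta)$. Galvin, McKinley, Perkins, Sarantis and Tetali \cite{GMPST} obtained almost the same disk for all hypergraphs, and Bencs and Buys \cite{BB} obtained exactly the same one. Guided by the enumeration results of \cite{MNPS}, the authors of \cite{GMPST} predicted a much larger disk for linear hypergraphs.

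\begin{conjecture}[{\cite[Conjecture 3]{GMPST}}]\label{conj}
For every $k\geq2$ there is $C_k>0$ such that $Z_G(\lambda)\neq0$ whenever $G\in\cG_{k,\Delta}$ and $\abs\lambda\leq C_k\Delta^{-1/(k-1)}$.
\end{conjecture}

The prediction is correct for linear hypertrees \cite{GMPST,BB}. Zhang \cite{Zh} refuted it for every $k\geq3$ by producing negative zeros of modulus $O(\log\Delta/\Delta)$. The positive axis behaves differently. Liu, Wang, Yin and Yu \cite{LWYY} showed that, for all $k$-uniform hypergraphs, a thin strip along it is zero-free up to order $\Delta^{-2/k}$. For positive $\lambda$ of order $\Delta^{-1/(k-1)}$, the asymptotics of $\log Z_G$ have recently been determined \cite{JPPS1,JPPS2,KP}, by methods that do not locate zeros. These results leave open where the zeros lie between the scales $1/\Delta$ and $\Delta^{-1/(k-1)}$.

We answer this question. There are $k-1$ different scales, and the argument of $\lambda$ decides which one applies. Call $\theta\in[-\pi,\pi]$ \textbf{exceptional} if $\abs\theta=\pi/(2i)$ for an integer $1\leq i\leq k-2$. For any other $\theta$, let $j=j(\theta)$ be the least integer in $[1,k-2]$ with $j\abs\theta>\pi/2$, and let $j=k-1$ if there is none. Thus $(j-1)\abs\theta<\pi/2$, and $\cos j\theta<0$ when $j\leq k-2$.

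\begin{theorem}\label{thm:main}
Fix $k\geq3$, a non-exceptional $\theta$ and $\varepsilon\in(0,1)$. If $j\leq k-2$, put
\[
r^{\pm}=(1\pm\varepsilon)\left(\frac{(k-j)\log\Delta}{j\,\abs{\cos j\theta}\,\Delta}\right)^{1/j}.
\]
If $j=k-1$, put
\[
r^-=c\,\Delta^{-1/(k-1)},\qquad r^+=(1+\varepsilon)\left(\frac{\ee}{(k-1)\Delta}\right)^{1/(k-1)},
\]
where $c=c(k,\theta)>0$ is sufficiently small. Let $\lambda=\lambda(\Delta)\neq0$ satisfy $\lambda\to0$ and $\lambda/\abs\lambda\to\ee^{\ii\theta}$ as $\Delta\to\infty$.
\begin{enumerate}
\item[(a)] If $\abs\lambda\leq r^-$, then for large $\Delta$ we have $Z_G(\lambda)\neq0$ for every $G\in\cG_{k,\Delta}$.
\item[(b)] If $\abs\lambda\geq r^+$, then there are $G\in\cG_{k,\Delta}$ such that $Z_G$ has a zero at $(1+o(1))\lambda$.
\end{enumerate}
\end{theorem}

For example, when $k=5$ the zeros begin at the following orders of magnitude.
\[
\renewcommand{\arraystretch}{1.5}
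\begin{array}{c|cccc}
\abs\theta & [0,\frac\pi6) & (\frac\pi6,\frac\pi4) & (\frac\pi4,\frac\pi2) & (\frac\pi2,\pi]\\ \hline
\abs\lambda & \Delta^{-1/4} & (\frac{\log\Delta}{\Delta})^{1/3} & (\frac{\log\Delta}{\Delta})^{1/2} & \frac{\log\Delta}{\Delta}
\end{array}
\]
For $j\leq k-2$, the theorem identifies the boundary of the zero set asymptotically as the curve $\Delta\operatorname{Re}\lambda^j=-\frac{k-j}{j}\log\Delta$, and shows that the zeros fill the region beyond it. We do not determine the leading constant when $j=k-1$, or the behavior in the $2k-4$ exceptional directions.

Since the sequence $\lambda(\Delta)$ is arbitrary, part (a) says that a sector of fixed angle about $\theta$ and radius $r^-$ is zero-free for all large $\Delta$. Hence Conjecture~\ref{conj} holds in each closed subsector of $\abs{\arg\lambda}<\pi/(2k-4)$, and in no wider sector. Together with the disk of \cite{BB}, part (a) also supplies the zero-free region required by the interpolation algorithm of \cite{Bar,GMPST}.

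The main new ingredient is Lemma~\ref{lem:stability}. It bounds the probability of independence at a complex density by the same probability at a real density, for an arbitrary hypergraph and with no condition on degrees. Section~\ref{sec:free} converts this upper bound into zero-freeness. Section~\ref{sec:zeros} constructs the zeros, using an extension of Zhang's example when $j\leq k-2$ and hypertrees when $j=k-1$.

\section{The Stability Inequality}

A \textbf{family} is a finite multiset $F$ of finite sets, which we call edges. The empty edge is allowed. For $p\in\mathbb C$ and a finite set $V$ containing all the edges, let
\[
P_p(F)=\sum_{I\subset V\text{ independent}}p^{\abs I}(1-p)^{\abs{V\setminus I}}.
\]
This does not depend on $V$, and $P_p(G)=(1-p)^{\abs V}Z_G(p/(1-p))$. For $p\in[0,1]$ it is the probability that a $p$-random set $I$ is independent. Identities proved by this interpretation are polynomial in $p$, so they hold for complex $p$ as well.

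We write $F+F'$ for multiset union, $F-f$ for deletion of an edge, and $F/S$ for the family obtained by removing the vertices of $S$ from every edge. For $p\in[0,1]$, monotonicity and Harris's inequality give
\begin{equation}\label{eq:harris}
P_p(F/S)\leq P_p(F),\qquad P_p(F)\geq(1-p^{\abs f})P_p(F-f).
\end{equation}

\begin{definition}
Order the edges of $F$. For $v\in f\in F$, let $F_{v,f}$ be obtained by deleting $f$ and all later edges that contain $v$, and then removing the vertices of $f$ from the remaining edges.
\end{definition}

Say that $v$ is \textbf{blocked} in $F$ if $f\setminus\{v\}\subset I$ for some edge $f\ni v$. Say that $v$ is \textbf{pivotal} if, in addition, $I$ contains no edge avoiding $v$. We split according to the first blocking edge, as in the recursions of \cite{We,BB}. This gives
\begin{equation}\label{eq:pivotal}
\mathbb P(v\text{ is pivotal})=\sum_{f\ni v}p^{\abs f-1}P_p(F_{v,f}).
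\end{equation}
By the Margulis--Russo formula, the sum of \eqref{eq:pivotal} over $v$ equals $-\frac{d}{dp}P_p(F)$.

Given $j$, call an edge \textbf{short}, \textbf{critical} or \textbf{long} if its size is less than, equal to or greater than $j$, respectively. Let $F^{<}$ consist of the short edges of $F$, and let $m(F)$ be the number of critical edges.

\begin{lemma}\label{lem:stability}
Let $j\geq2$, $\gamma>0$, $(j-1)\abs\vartheta+\gamma<\pi/2$ and $0<\rho\leq\sin\gamma$. Put
\[
\chi_n(\vartheta)=\frac{\cos(n\abs\vartheta+\gamma/2)}{\cos(\gamma/2)},\qquad q=\rho\,\chi_{j-1}(\vartheta)^{1/(j-1)}.
\]
Then every family $F$ without long edges satisfies
\[
\abs{P_{\rho\ee^{\ii\vartheta}}(F)}\leq P_q(F^{<})\exp\bigl(m(F)\,\rho^j\max\{0,-\chi_j(\vartheta)\}\bigr).
\]
\end{lemma}

As $\gamma\to0$ we have $\chi_j\to\cos j\vartheta$. When this is negative, a family of disjoint critical edges shows that the exponent is asymptotically best possible.

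\begin{proof}
By conjugation we may assume $\vartheta\geq0$. We move the density along a path from the real axis to $\rho\ee^{\ii\vartheta}$, and compare $P_p(F)$ with a positive function along the way.

\emph{The path.} For $\varphi\in[0,\vartheta]$ let $\psi_n=n\varphi+\gamma$, and define the following functions of $\varphi$:
\begin{gather*}
p=\rho\left(\frac{\sin((j-1)\vartheta+\gamma)}{\sin\psi_{j-1}}\right)^{1/(j-1)}\ee^{\ii\varphi},\qquad
q=\abs p\,\chi_{j-1}(\varphi)^{1/(j-1)},\\
w=\abs p^j\chi_j(\varphi),\qquad \beta=\cot\psi_{j-1}-\cot\psi_j .
\end{gather*}
Since $0<\psi_{j-1}\leq\psi_j<\pi$, we have $\beta\geq0$. Also $0<q\leq\abs p\leq1$. At $\varphi=0$ we have $p=q=w^{1/j}$, and at $\varphi=\vartheta$ we reach the values in the statement.

Primes denote derivatives in $\varphi$. We have $p'/p=\ii-\cot\psi_{j-1}$ and $p'/p+\beta=\ii-\cot\psi_j$. The addition formula for the cosine now gives
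\begin{gather}
-q^{j-2}q'=\frac{\abs p^{j-1}}{\sin\psi_{j-1}}=\abs p^{j-2}\abs{p'},\qquad
w'=-\frac{j\abs p^j\cos(\varphi-\gamma/2)}{\sin\psi_{j-1}\cos(\gamma/2)}<0,\label{eq:q}\\
r:=\abs{p'+\beta p}\,\abs p^{j-1}=\frac{\abs p^j}{\sin\psi_j}=-\frac{w'}{j}-\beta w.\label{eq:r}
\end{gather}
As $q\leq\abs p$, the first identity in \eqref{eq:q} implies
\begin{equation}\label{eq:short}
\abs p^{i-1}\abs{p'}\leq-q^{i-1}q'\qquad(1\leq i\leq j-1).
\end{equation}
When $w>0$, the function $n\mapsto\log\chi_n$ is concave on $[0,j]$ and vanishes at $0$. Hence $y:=w^{1/j}$ is at most $q$.

\emph{The differential equation.} In every family, order the short edges before the critical ones. Let $F^v$ be $F$ with the critical edges through $v$ deleted. Splitting according to the first such edge inside $I$, we get
\[
P_p(F^v)-P_p(F)=p^j\sum_{f\ni v\text{ critical}}P_p(F_{v,f}).
\]
Add and subtract $\beta$ times this identity in the Margulis--Russo formula. The result is
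\begin{equation}\label{eq:ode}
\begin{split}
P_p(F)'={}&-p'\sum_{\mathrm{short}}p^{\abs f-1}P_p(F_{v,f})-(p'+\beta p)p^{j-1}\sum_{\mathrm{crit}}P_p(F_{v,f})\\
&+\beta\sum_v\bigl(P_p(F^v)-P_p(F)\bigr).
\end{split}
\end{equation}
The first two sums run over pairs $v\in f$ with $f$ of the indicated type. The last runs over the $N$ vertices that lie in a critical edge.

\emph{The majorant.} Give the vertices independent uniform labels in $[0,1]$. When $w\geq0$, let $I$ and $J\subset I$ be the sets of vertices with label at most $q$ and at most $y$, respectively. Let $\Phi(F)$ be the probability that no short edge lies in $I$ and no critical edge lies in $J$. When $w\leq0$, let $\Phi(F)=P_q(F^<)\ee^{-w\,m(F)}$. The two definitions agree at $w=0$, and $\Phi(F)=P_p(F)$ at $\varphi=0$. We claim that, wherever $w\neq0$,
\begin{equation}\label{eq:super}
\Phi(F)'\geq-q'\sum_{\mathrm{short}}q^{\abs f-1}\Phi(F_{v,f})+r\sum_{\mathrm{crit}}\Phi(F_{v,f})+\beta\sum_v\bigl(\Phi(F^v)-\Phi(F)\bigr).
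\end{equation}

Suppose that $w>0$. The derivative $-\partial\Phi(F)/\partial q$ is the sum over $v$ of the probability that moving $v$ from outside $I$ into $I\setminus J$ destroys the event. Split according to the first short edge $f\ni v$ with $f\setminus\{v\}\subset I$. The remaining requirements are implied by the event defining $\Phi(F_{v,f})$. Indeed, a critical edge that meets $f$ becomes short in $F_{v,f}$ if it survives, and a set not contained in $I$ is not contained in $J$. Therefore
\[
-\frac{\partial\Phi(F)}{\partial q}\geq\sum_{\mathrm{short}}q^{\abs f-1}\Phi(F_{v,f}).
\]
Let $\pi_v$ be the probability that moving $v$ from $I\setminus J$ into $J$ destroys the event. In the same way,
\[
-\frac{\partial\Phi(F)}{\partial y}=\sum_v\pi_v,\qquad \Phi(F^v)-\Phi(F)=y\pi_v,\qquad \pi_v\geq y^{j-1}\!\!\sum_{f\ni v\text{ critical}}\!\!\Phi(F_{v,f}).
\]
By \eqref{eq:r} we have $(-y'-\beta y)y^{j-1}=r$, and \eqref{eq:super} follows.

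Now suppose that $u:=-w>0$. For short $f$ we have $\Phi(F_{v,f})\leq P_q((F^<)_{v,f})\ee^{u\,m(F)}$. So differentiating the factor $P_q(F^<)$ of $\Phi(F)$ produces at least the first term on the right of \eqref{eq:super}. Differentiating the other factor produces $u'm(F)\Phi(F)$. Let $d_v$ be the number of critical edges through $v$. For critical $f\ni v$, \eqref{eq:harris} gives $\Phi(F_{v,f})\leq\Phi(F^v)=\ee^{-ud_v}\Phi(F)$. Hence the last two terms of \eqref{eq:super} sum to at most $\Phi(F)$ times
\[
\sum_v\bigl(rd_v\ee^{-ud_v}-\beta(1-\ee^{-ud_v})\bigr)\leq\sum_v(r-\beta u)\,d_v\ee^{-ud_v}\leq u'm(F).
\]
Here we used $1-\ee^{-x}\geq x\ee^{-x}$, then $r-\beta u=u'/j>0$ and $\sum_vd_v=j\,m(F)$. This proves \eqref{eq:super}.

\emph{Comparison.} We show that $\abs{P_p(F)}\leq\Phi(F)$ along the whole path, by induction on the number of edges. Both sides equal $1$ when there are no edges. The families $F_{v,f}$ and $F^v$ in \eqref{eq:ode} have fewer edges than $F$. With $M(\varphi)=\exp(N\int_0^\varphi\beta)$, the relations \eqref{eq:short}, \eqref{eq:ode} and \eqref{eq:super} thus give
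\[
\abs{(MP_p(F))'}\leq(M\Phi(F))'
\]
at all but at most one point. Integrating from $0$ completes the induction. Finally, $\Phi(F)\leq P_q(F^<)$ when $w\geq0$, so taking $\varphi=\vartheta$ proves the lemma.
\end{proof}

\section{The Zero-Free Region}\label{sec:free}

In this section we assume the hypotheses of Theorem~\ref{thm:main}(a), take $\Delta$ large, and fix $G=(V,E)\in\cG_{k,\Delta}$. Put $p=\lambda/(1+\lambda)$, $\rho=\abs p$ and $P=P_p$. Then $\rho\sim\abs\lambda$ and $p/\rho\to\ee^{\ii\theta}$.

We choose constants $\kappa$ and $\delta$ as follows, and set
\[
D=\delta\Delta,\qquad A=\exp(\kappa\rho^jD).
\]
If $j\leq k-2$, take $\kappa>\abs{\cos j\theta}$ so close to $\abs{\cos j\theta}$ that
\[
\frac{\kappa\Delta\rho^j}{k-j}\leq\Bigl(1-\frac\varepsilon2\Bigr)\frac{\log\Delta}{j},
\]
and take $\delta=\varepsilon/(8k^2)$. Then $A^{2k}\leq\Delta^{\varepsilon/(4j)}$, while $\rho\leq\Delta^{-1/j+o(1)}$. If $j=k-1$, take $\kappa=2$ and $\delta=1$, and assume $c\leq1/2$. Then $\Delta\rho^j\leq1$ and $A\leq\ee^2$. In both cases
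\begin{equation}\label{eq:small}
A^{2k}\rho\exp\Bigl(\frac{\kappa\Delta\rho^j}{k-j}\Bigr)\to0,\qquad A^{2k}\Delta\rho^{j+1}\to0 .
\end{equation}
The letter $C$ denotes constants that depend only on $k,\theta,\kappa,\delta$. In particular, they do not depend on $G$, $\Delta$ or $c$.

Forcing vertices into the independent set leaves a family $F$ of smaller edges on top of an induced subhypergraph $G[U]$. We will detach $F$ from $G[U]$ by replacing its vertices with independent copies, one at a time, as in Lindeberg's method. Lemma~\ref{lem:stability} then applies to the detached family. The copies come from an infinite set of \textbf{auxiliary} vertices disjoint from $V$.

\begin{definition}
A family is \textbf{light} if its edges have size at most $k-1$ and every vertex lies in at most $D$ of them. Let $q=a\rho$, where the constant $a\in(0,1/2)$ is chosen in the next lemma. Let $Q(F)$ be the probability that a random set is independent in $F$, when vertices of $V$ are included with probability $q$ and auxiliary vertices with probability $2q$, all independently. With $s(F)=\sum_{f\in F}\abs f$, put
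\[
\Psi(F)=2^{s(F)/D}\exp\bigl(\kappa\rho^jm(F)\bigr)\,Q(F).
\]
\end{definition}

\begin{lemma}\label{lem:detached}
If $a=a(k,\theta,\kappa)$ is small enough, then $\abs{P(F)}\leq\Psi(F)$ for every light family $F$ on auxiliary vertices.
\end{lemma}

\begin{proof}
First suppose that $F$ has no long edge. We claim that there is a constant $\kappa_0<\kappa$ such that, for all small $a$,
\[
\abs{P(F)}\leq\exp\bigl(\kappa_0\rho^jm(F)\bigr)P_{2q}(F^<).
\]
For $j\geq2$ this is Lemma~\ref{lem:stability} with a small constant $\gamma$. For $j=1$, either $F$ has an empty edge and both sides vanish, or all edges are singletons. In the latter case it follows from $\abs{1-p}=\exp((\abs{\cos\theta}+o(1))\rho)$. By \eqref{eq:harris}, $P_{2q}(F^<)\leq(1-(2q)^j)^{-m(F)}Q(F)$. This proves the lemma for such $F$ once $a$ is small.

Now use induction on the number of long edges, and let $f$ be one of them. At most $kD$ edges meet $f$, so $\Psi((F-f)/f)\leq A^k\Psi(F-f)$. Hence
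\[
\abs{P(F)}=\bigl\lvert P(F-f)-p^{\abs f}P((F-f)/f)\bigr\rvert\leq(1+\rho^{j+1}A^k)\Psi(F-f).
\]
On the other hand, $\Psi(F)\geq2^{1/D}(1-\rho^{j+1})\Psi(F-f)$ by \eqref{eq:harris}. Since $D\rho^{j+1}A^k\to0$ by \eqref{eq:small}, the lemma follows.
\end{proof}

\begin{definition}
A set $U\subset V$ is \textbf{good} if
\begin{enumerate}
\item[(i)] $P(G[U])\neq0$, and $\abs{P(G[U\setminus\{v\}])}\leq1.01\abs{P(G[U])}$ for all $v\in U$;
\item[(ii)] $\abs{P(G[U]+F)}\leq\Psi(F)\abs{P(G[U])}$ for every light family $F$ whose vertices are in $U$ or auxiliary.
\end{enumerate}
\end{definition}

The edges left behind by a few more forced vertices may destroy lightness. We restore it by branching on vertices of high degree, an idea taken from the container method \cite{KW}. This step produces the factor $k-j$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:branch}
Suppose that all subsets of $U$ are good, and let $F$ be as in \textup{(ii)}. Let $T\subset V\setminus U$ have at most $2k$ vertices. Let $L$ consist of the sets $e\setminus T$ for some distinct edges $e\subset U\cup T$ of $G$ that meet $T$. Then
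\[
\abs{P(G[U]+F+L)}\leq C\,\Psi(F)\abs{P(G[U])}.
\]
\end{lemma}

\begin{proof}
Start with $(W,K)=(U,F+L)$. If some $v\in W$ lies in more than $D$ edges of $K$, write
\[
P(G[W]+K)=(1-p)P(G[W\setminus\{v\}]+K_0)+p\,P(G[W\setminus\{v\}]+K_1).
\]
Here $K_0$ consists of the edges of $K$ that avoid $v$. The family $K_1$ consists of $K/\{v\}$ and the sets $e\setminus\{v\}$ for the edges $e\ni v$ of $G[W]$. Repeat this in both terms for as long as possible. Degrees of auxiliary vertices never increase, so each leaf of the resulting binary tree carries a light family $K$.

Fix a leaf. Let $B$ be the set of vertices branched on along the way to it, and let $S\subset B$ be those for which the second term was taken. Each branching removes more than $D$ incidences, and each vertex of $S\cup T$ adds at most $k\Delta$. So
\[
s(K)\leq s(F)+k\Delta(\abs S+\abs T)-D\abs B.
\]
Next, $Q(K)$ is at most the conditional probability of independence in $F$ given that the random set misses $B$. So
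\[
Q(K)\leq(1-q)^{-\abs B}Q(F).
\]
A critical edge of $K$ that comes from $F$ was either critical in $F$ or met $S$. There are at most $m(F)+D\abs S$ of these. Every other critical edge comes from an edge of $G$ with exactly $k-j$ vertices in $S\cup T$. At most $\Delta\abs S/(k-j)$ such edges avoid $T$. Let $m_T$ be the number that meet $T$. If $j\leq k-2$, linearity gives $m_T\leq\abs T(\abs S+\abs T)$. If $j=k-1$, then $m_T\leq\abs T\Delta$. In both cases $\exp(\kappa\rho^jm_T)\leq C^{1+\abs S}$.

The leaf contributes $p^{\abs S}(1-p)^{\abs{B\setminus S}}P(G[U\setminus B]+K)$. Apply (ii) to $U\setminus B$, and then (i) once for each vertex of $B$. As $1.01(1+\rho)/(2-2q)\leq0.6$, the contribution has modulus at most
\[
C\,\Psi(F)\abs{P(G[U])}\cdot0.6^{\abs B}x^{\abs S},\qquad\text{where}\quad x=C\rho A\exp\Bigl(\frac{\kappa\Delta\rho^j}{k-j}\Bigr).
\]
By \eqref{eq:small} we have $x\to0$, so $0.6+0.6x\leq1$. The weights $0.6^{\abs B}x^{\abs S}$ therefore sum to at most $1$ over the leaves.
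\end{proof}

\begin{lemma}\label{lem:good}
Every $U\subset V$ is good, provided that $c$ is small enough in the case $j=k-1$.
\end{lemma}

\begin{proof}
We use induction on $\abs U$. The empty set is good by Lemma~\ref{lem:detached}. For $v\in U$, let $L$ consist of the sets $e\setminus\{v\}$ for the edges $e\ni v$ of $G[U]$. Lemma~\ref{lem:branch}, with $T=\{v\}$ and $F$ empty, gives
\begin{align*}
P(G[U])&=(1-p)P(G[U\setminus\{v\}])+p\,P(G[U\setminus\{v\}]+L)\\
&=(1+O(\rho))P(G[U\setminus\{v\}]).
\end{align*}
This proves (i).

For (ii), we use a second induction, on the number of vertices of $U$ that occur in $F$. If there are none, then $P(G[U]+F)=P(G[U])P(F)$ and Lemma~\ref{lem:detached} applies. Otherwise let $v$ be one, and form $\widetilde F$ by replacing $v$ with a new auxiliary vertex throughout $F$. This preserves lightness and the factor $\Gamma=2^{s(F)/D}\exp(\kappa\rho^jm(F))$. It raises the probability of one vertex from $q$ to $2q$, so the decomposition behind \eqref{eq:pivotal} yields
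\begin{equation}\label{eq:gain}
\Psi(F)-\Psi(\widetilde F)\geq\Gamma\sum_{f\in F:\,v\in f}q^{\abs f}Q(F_{v,f}).
\end{equation}
We show that this decrease pays for the replacement.

Let $X$ and $Y$ indicate that $v$ is blocked in $G[U]$ and in $F$, respectively. Let $R$ indicate that $I$ contains no edge of $G[U]+F$ avoiding $v$. Averaging over $v$ and its copy gives
\begin{align*}
P(G[U]+F)&=\mathbb E\bigl[R\,(1-p(X+Y-XY))\bigr],\\
P(G[U]+\widetilde F)&=\mathbb E\bigl[R\,(1-pX)(1-pY)\bigr].
\end{align*}
The difference is $p(1-p)\mathbb E[RXY]$. Split it according to the first blocking edge $e$ of $G[U]$ and the first blocking edge $f$ of $F$. With $T=(e\cup f)\cap U$, we obtain
\begin{multline*}
P(G[U]+F)-P(G[U]+\widetilde F)\\
=(1-p)\sum_{f\ni v}\sum_{e\ni v}p^{\abs f+\abs{e\setminus f}}\,P\bigl(G[U\setminus T]+F_{v,f}/e+L_{e,f}\bigr).
\end{multline*}
Here $L_{e,f}$ consists of the sets $e'\setminus T$, where $e'$ runs over the edges of $G[U]$ that meet $T$ and either avoid $v$ or precede $e$.

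The family $F_{v,f}/e$ is light. At most $2kD$ edges of $F$ meet $e\cup f$, so
\[
\Psi(F_{v,f}/e)\leq A^{2k}\,\Gamma\,Q(F_{v,f}).
\]
Since $v\in T$, Lemma~\ref{lem:branch} applies to $U\setminus T$, and (i) gives $\abs{P(G[U\setminus T])}\leq C\abs{P(G[U])}$. By linearity, all but at most $k$ edges $e\ni v$ satisfy $\abs{e\setminus f}=k-1$. The others satisfy $\abs{e\setminus f}\geq1$, because $\abs f<k$. Combining these facts with $\rho^{\abs f}\leq a^{-k}q^{\abs f}$ and \eqref{eq:gain}, we find
\begin{multline*}
\abs{P(G[U]+F)-P(G[U]+\widetilde F)}\\
\leq CA^{2k}(\Delta\rho^{k-1}+\rho)\bigl(\Psi(F)-\Psi(\widetilde F)\bigr)\abs{P(G[U])}.
\end{multline*}
The coefficient $CA^{2k}(\Delta\rho^{k-1}+\rho)$ is at most $1$. For $j\leq k-2$ this follows from \eqref{eq:small}, and for $j=k-1$ it holds when $c$ is small. Property (ii) for $\widetilde F$ now implies (ii) for $F$.
\end{proof}

\section{The Zeros}\label{sec:zeros}

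We now assume the hypotheses of Theorem~\ref{thm:main}(b). The case $j=1$ of the following construction is the one used in \cite{Zh}.

\begin{definition}
For a hypergraph $H$, let $S^j_H$ be obtained by adding $j$ new vertices to each edge, with different vertices for different edges.
\end{definition}

If $H\in\cG_{k-j,\Delta}$, then $S_H^j\in\cG_{k,\Delta}$. We will find zeros of $Z_{S^j_H}$ where two competing contributions have equal modulus, in the spirit of \cite{So}.

\begin{lemma}\label{lem:outer}
If $j\leq k-2$, there are $H\in\cG_{k-j,\Delta}$ such that $Z_{S^j_H}$ has a zero at $(1+o(1))\lambda$.
\end{lemma}

\begin{proof}
Put $\rho=\abs\lambda$, $b=k-j\geq2$ and
\[
d=\left\lceil\frac{b\log(1/\rho)}{\rho^j\abs{\cos j\theta}}\right\rceil .
\]
Then $d\to\infty$. Since $\rho^{-j}\log(1/\rho)$ is decreasing and $\rho\geq r^+$, we have $d\leq\Delta$ for large $\Delta$. Zhang \cite[Section 2]{Zh} constructs, for all $d\geq b\geq2$, a $b$-uniform $d$-regular linear hypergraph on $n\leq2bd$ vertices. Let $H$ be this hypergraph, and let $e(I)$ count its edges inside $I$. Summing over the added vertices,
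\begin{equation}\label{eq:formula}
P_p(S^j_H)=\sum_{I\subset V(H)}p^{\abs I}(1-p)^{n-\abs I}(1-p^j)^{e(I)}.
\end{equation}
Set $p=\rho z$, and define
\[
u_\Delta(z)=\frac{\log\abs{P_{\rho z}(S^j_H)}}{n\log(1/\rho)},\qquad h(z)=-1-\frac{\operatorname{Re}z^j}{\abs{\cos j\theta}}.
\]
The function $u_\Delta$ is subharmonic and $u_\Delta(0)=0$. The function $h$ is harmonic and $h(t\ee^{\ii\theta})=t^j-1$ for $t\geq0$. By the choice of $d$, locally uniformly in $z$ we have
\[
\rho\,\abs{1-p^j}^{d/b}=\rho^{-h(z)+o(1)}.
\]
Since $e(I)\leq d\abs I/b$, the modulus of \eqref{eq:formula} is at most $(\abs{1-p}+\abs p\max\{1,\abs{1-p^j}\}^{d/b})^n$. Therefore $u_\Delta\leq\max\{h,0\}+o(1)$ locally uniformly.

Next, let $z_1$ be the point on the ray of argument $\theta$ with $h(z_1)=j+2$. At this point the term $I=V(H)$ dominates, by the argument of \cite{Zh}. Indeed, any $i$ vertices meet at least $di/b$ edges, and $n\leq\rho^{-j-1}$. So the other terms of \eqref{eq:formula}, divided by this one, have total modulus at most $(1+\rho^{j+2+o(1)})^n-1\to0$. It follows that $u_\Delta(z_1)\to h(z_1)$.

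Let $\cN$ be a disk centered at $\ee^{\ii\theta}$, and suppose that $P_{\rho z}(S^j_H)$ has no zero in $\cN$ for infinitely many $\Delta$. We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}. It states that a sequence which is locally bounded above, and does not tend locally uniformly to $-\infty$, has a subsequence converging in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$, with $\limsup u_\Delta\leq u$ everywhere. In our case
\[
u\leq\max\{h,0\},\qquad u(0)=0,\qquad u(z_1)=h(z_1).
\]
By the maximum principle, $u=0$ on the component of $\{h<0\}$ containing $0$, and $u=h$ on the component of $\{h>0\}$ containing $z_1$. Both components meet $\cN$. But $u$ is harmonic on $\cN$, as a limit of harmonic functions. It therefore vanishes throughout $\cN$, a contradiction.

Thus $P_p(S_H^j)$ has a zero $p=(1+o(1))\lambda$, and $p/(1-p)$ is the required zero of $Z_{S^j_H}$.
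\end{proof}

For the remaining directions we use hypertrees. The argument is the normal family method of Peters and Regts \cite{PR}, which was applied to hypertrees in \cite{BB}.

\begin{lemma}\label{lem:central}
If $j=k-1$, there are hypertrees $G\in\cG_{k,\Delta}$ such that $Z_G$ has a zero at $(1+o(1))\lambda$.
\end{lemma}

\begin{proof}
We have $(k-1)\abs\theta<\pi$, so $\alpha+\sin\alpha=(k-1)\theta$ for some $\alpha\in(-\pi,\pi)$. Put $v_0=\ee^{\ii\alpha}\neq-1$ and $\Lambda=v_0\ee^{v_0}$. Then $\Lambda$ has argument $(k-1)\theta$ and modulus at most $\ee$. We can therefore choose integers $d\leq\Delta-1$ with $(k-1)d\lambda^{k-1}\to\Lambda$.

Let $T_n$ be the rooted $k$-uniform linear hypertree with $n$ levels in which every vertex above the last level has $d$ child edges. Let $x_n(\zeta)$ be the part of $Z_{T_n}(\zeta)$ coming from sets that contain the root, divided by $Z_{T_n}(\zeta)$. With $x_0=0$, we have $x_{n+1}=g_\zeta(x_n)$, where
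\[
g_\zeta(x)=\frac{\zeta(1-x^{k-1})^d}{1+\zeta(1-x^{k-1})^d}.
\]
Let $\zeta=\lambda z$, where $z$ ranges over a small fixed disk $\cN$ centered at $1$. Locally uniformly in $y$,
\[
g_\zeta(\zeta y)/\zeta\to\exp\bigl(-\Lambda z^{k-1}y^{k-1}/(k-1)\bigr).
\]
Let $v(z)$ be the local solution of $v\ee^v=\Lambda z^{k-1}$ with $v(1)=v_0$. The limiting map has the fixed point $\ee^{-v/(k-1)}$, with multiplier $-v\neq1$. By Rouch\'e's theorem, for large $\Delta$ the map $g_\zeta$ has a fixed point $x_*(z)$, holomorphic on $\cN$, whose multiplier tends to $-v(z)$. Since $v$ is nonconstant and $\abs{v_0}=1$, this fixed point is attracting on one nonempty open subset of $\cN$ and repelling on another. Fix such a $\Delta$.

The critical points of $g_\zeta$ are $0$, $\infty$ and the $(k-1)$-th roots of unity. Each reaches $0$ in at most two steps. By Fatou's theorem an attracting fixed point attracts a critical orbit, so $x_n\to x_*$ wherever $x_*$ is attracting.

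Suppose that no hypertree in $\cG_{k,\Delta}$ has a zero in $\lambda\cN$. Then each $x_n$ is holomorphic on $\cN$. It omits the value $1$, because deleting the root of $T_n$ leaves disjoint hypertrees. Joining a new vertex and the roots of $k-1$ copies of $T_n$ by an edge gives a hypertree with polynomial $Z_{T_n}^{k-1}(1+\zeta-\zeta x_n^{k-1})$. So $x_n$ also avoids a holomorphic branch $\omega$ of $(1+1/\zeta)^{1/(k-1)}$. Montel's theorem, applied to $(x_n-1)/(\omega-1)$, shows that the $x_n$ form a normal family. Hence $x_n\to x_*$ throughout $\cN$.

An orbit that converges to a repelling fixed point is eventually constant. Thus, for some $n$, we have $x_{n+1}=x_n$ at uncountably many $\zeta$, and so identically as rational functions. This is impossible, because for $\zeta>0$ the map $g_\zeta$ sends $[0,1]$ injectively into itself and $x_1\neq x_0$. So there is a zero in $\lambda\cN$, and $\cN$ can be taken arbitrarily small.
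\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under the hypothesis of (a), Lemma~\ref{lem:good} with $U=V$ shows that $Z_G(\lambda)=(1+\lambda)^{\abs V}P_p(G)\neq0$. Part (b) is Lemma~\ref{lem:outer} when $j\leq k-2$, and Lemma~\ref{lem:central} when $j=k-1$.
\end{proof}

\end{document}
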